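\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title[A criterion for $\psi$-mixing of DPP]{Stationary determinantal processes: a criterion for $\psi$-mixing and the existence of all $L^q$-dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove three results on the stationary determinantal process on $\Z$ with an arbitrary symbol $f:\T\to[0,1]$ other than $0$ and $1$. First, the process is $\psi$-mixing if and only if $f/(1-f)=|P/Q|^2e^w$ for non-zero polynomials $P,Q$ and a real function $w$ in the Sobolev space $H^{1/2}$. In that case we find the exact order of its $\psi$-function. Second, its $L^q$-dimension exists for every real $q\ne1$, which proves a conjecture of Fan, Liao and Qiu. Third, the longest common substring of two independent samples grows at the logarithmic rate given by the correlation dimension, with no mixing hypothesis.
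\end{abstract}

\subjclass[2020]{Primary 60G55, 37A25; Secondary 60G10, 47B35.}
\keywords{stationary determinantal processes, $\psi$-mixing, Hankel operators, $L^q$-dimensions}

\maketitle

\section{Introduction}

\subsection{Stationary determinantal point processes}

Write $\T$ for the circle $\{|z|=1\}$, $m$ for its normalized Lebesgue measure, and $\widehat\phi(n)=\int\phi\,z^{-n}\,dm$. A Borel function $f:\T\to[0,1]$, called the \emph{symbol}, determines a shift-invariant probability measure $\mu_f$ on $\{0,1\}^\Z$ through the identities
\[
\mu_f\big(\{x: x_n=1\text{ for all }n\in A\}\big)=\det\big[\widehat f(i-j)\big]_{i,j\in A},\qquad A\subset\Z\text{ finite};
\]
see Shirai and Takahashi \cite{ST} and Lyons and Steif \cite{LS}. Its marginal on $\{0,1\}^\N$, $\N=\{0,1,\dots\}$, is denoted by $\mu_f^+$. If $f=0$ a.e.\ or $f=1$ a.e., then $\mu_f$ is a Dirac mass. \emph{These two symbols are excluded throughout}, so that $0<\widehat f(0)<1$.

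\subsection{The $\psi$-mixing property}

Let $\mathcal F_J$ be the sigma-algebra generated by the coordinates $x_n$, $n\in J$. For $\ell\ge1$, put
\[
\psi_f(\ell):=\sup\left|\frac{\mu_f(E\cap F)}{\mu_f(E)\mu_f(F)}-1\right|,
\]
where $E\in\mathcal F_{(-\infty,0]}$ and $F\in\mathcal F_{[\ell,\infty)}$ range over events of positive measure. The measure $\mu_f$ is \emph{$\psi$-mixing} when $\psi_f(\ell)\to0$ as $\ell\to\infty$. We denote by $H^{1/2}$ the Sobolev space of all $\phi\in L^2(\T)$ with $\sum_n|n||\widehat\phi(n)|^2<\infty$.

Fan, Liao and Qiu \cite[Theorem 1.2]{FLQ} proved that $f\in H^{1/2}$ is necessary for $\psi$-mixing, and that it is sufficient if $\tau\le f\le1-\tau$ for some $\tau>0$. They point out that the sufficiency is implicit in \cite{ST}, and they leave the general case open \cite[Remark 1.3]{FLQ}. For estimates on weaker forms of mixing of determinantal processes, see Poinas \cite{Poinas} and Bufetov \cite{Bufetov}. Our main result settles the general case.

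\begin{theorem}\label{thm-main}
For any symbol $f$, the following are equivalent.
\begin{itemize}
\item[(i)] $\mu_f$ is $\psi$-mixing.
\item[(ii)] $\psi_f(\ell)<1$ for some $\ell\ge1$.
\item[(iii)] There are non-zero polynomials $P,Q$ and real functions $u,v\in H^{1/2}$ such that
\[
f=|P|^2e^{u}\quad\text{and}\quad 1-f=|Q|^2e^{v}\quad\text{a.e.}
\]
\item[(iv)] There are non-zero polynomials $P,Q$ and a real function $w\in H^{1/2}$ such that
\[
f=\frac{|P|^2e^{w}}{|P|^2e^{w}+|Q|^2}\quad\text{a.e.}
\]
\end{itemize}
\end{theorem}

In (iv), the data $P,Q,w$ may be chosen freely, so this formula lists all $\psi$-mixing symbols.

We also determine the speed of mixing. For $\phi\in L^2(\T)$ and $\ell\ge1$, set
\[
s_\ell(\phi):=\sum_{n\ge\ell}(n-\ell+1)|\widehat\phi(n)|^2 .
\]
If $\log f$ and $\log(1-f)$ are integrable, let $a$ and $b$ be outer functions with $|a|^2=f$ and $|b|^2=1-f$, and set
\[
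\Sigma(\ell):=s_\ell(a/\bar a)+s_\ell(b/\bar b).
\]

\begin{theorem}\label{thm-rate}
If $\mu_f$ is $\psi$-mixing, then $\Sigma(1)<\infty$, and there is a constant $C_f$ such that
\begin{equation}\label{eq-rate}
1-e^{-\Sigma(\ell)/2}\le\psi_f(\ell)\le e^{C_f\Sigma(\ell)}-1\qquad\text{for all }\ell\ge1 .
\end{equation}
Thus $\psi_f(\ell)$ and $\Sigma(\ell)$ agree up to constant factors depending only on $f$.
\end{theorem}

For comparison, the lower and upper bounds in \cite[Theorem 1.2]{FLQ} differ by a factor of order $\ell$, and the upper one requires $\tau\le f\le1-\tau$.

\begin{corollary}\label{cor-ex}
\begin{itemize}
\item[(a)] If $f\in C^\infty(\T)$, then $\mu_f$ is $\psi$-mixing if and only if neither $f$ nor $1-f$ has a zero of infinite order.
\item[(b)] $\psi_f(\ell)$ decays exponentially if and only if $f$ agrees a.e.\ with a real analytic function.
\item[(c)] If $f=c|1-z|^\alpha$ with $\alpha>0$ and $0<c\le2^{-\alpha}$, then $\mu_f$ is $\psi$-mixing if and only if $\alpha$ is an even integer.
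\end{itemize}
\end{corollary}

Taking $\alpha=1$ in (c) gives a Lipschitz symbol whose process is not $\psi$-mixing. Hence the condition $f\in H^{1/2}$ is not sufficient.

\begin{remark}
By a theorem of Ibragimov and Solev (see \cite[Chapter IV]{IR}), the densities $|P|^2e^u$ with $u\in H^{1/2}$ are exactly the spectral densities of absolutely regular stationary Gaussian sequences. So $\mu_f$ is $\psi$-mixing precisely when the Gaussian sequences with spectral densities $f$ and $1-f$ are both absolutely regular. The link between $\mu_f$ and the prediction theory of these sequences is due to Lyons and Steif \cite{LS}, who characterized phase uniqueness by the weaker condition that $|P|^2/(f(1-f))\in L^1$ for some polynomial $P\ne0$.
\end{remark}

\subsection{$L^q$-dimensions}

Give $\{0,1\}^\N$ the metric $2^{-\min\{n:\,x_n\ne y_n\}}$. For real $q\ne1$, the \emph{$L^q$-dimension} of $\mu_f^+$ is
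\[
\dim_q\mu_f^+:=\frac1{q-1}\lim_{r\to0}\frac{\log\int\mu_f^+(B(x,r))^{q-1}\,d\mu_f^+(x)}{\log r},
\]
provided the limit exists. Balls are cylinders, so the question is whether
\[
\Phi_N(q,f):=\frac1N\log\sum_{\epsilon\in\{0,1\}^N}\mu_f([\epsilon])^q
\]
converges. Here $[\epsilon]$ is the cylinder of the word $\epsilon$, which has positive measure by \eqref{eq-cyl} below.

Fan, Liao and Qiu \cite[Theorem 1.5]{FLQ} proved convergence for integers $q\ge2$ when $f\le1/2$ or $f\ge1/2$. In \cite[Remark 1.6]{FLQ} they announced it for real $q>1$ when $f$ is real analytic with values in $(0,1)$, and conjectured it for all $f$ and all real $q>1$. General existence results, such as that of Haydn and Vaienti \cite{HV}, assume a mixing property. Put
\[
\eta_N(f):=\sum_{n\in\Z}\min\{1,|n|/N\}\,|\widehat f(n)|^2 .
\]
This is at most $1$, and it tends to $0$ by dominated convergence.

\begin{theorem}\label{thm-dim}
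For every symbol $f$ and every $q\in\R$, the limit $\Phi(q,f)=\lim_N\Phi_N(q,f)$ exists in $(-\infty,+\infty]$. Consequently
\[
\dim_q\mu_f^+=\frac{\Phi(q,f)}{(1-q)\log2}
\]
exists for all $q\ne1$. The limit is finite for $q\ge0$. For $q<0$, it is finite if and only if $\log(f(1-f))\in L^1$. For $q>1$, we have $\dim_q\mu_f^+>0$ and
\begin{equation}\label{eq-error}
|\Phi_N(q,f)-\Phi(q,f)|\le4q\,\eta_N(f)^{1/3}\qquad\text{for all }N\ge1 .
\end{equation}
\end{theorem}

In Section \ref{sec-lcs} we use the same tools to remove all hypotheses on $f$ from the law for the longest common substring in \cite[Section 5]{FLQ}.

\section{Preliminaries}

\subsection{Inequalities for matrices and determinants}

We write $\|\cdot\|$, $\|\cdot\|_{HS}$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms. The following standard inequalities can be found in \cite{Simon}:
\begin{gather}
\|XUY\|_1\le\|X\|_{HS}\|U\|\|Y\|_{HS},\qquad |\det(I+X)-1|\le e^{\|X\|_1}-1,\label{eq-det-up}\\
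\det(I-X)\le e^{-\tr X}\quad\text{if }0\le X\le I.\label{eq-det-low}
\end{gather}

The next lemma replaces the hypothesis $\tau\le f\le1-\tau$. It is a matrix counterpart of the monotonicity of the conditional laws of a determinantal measure \cite{Lyons}. Its last assertion appears, for the matrices at hand, in the proof of \cite[Lemma 3.9]{FLQ}.

\begin{lemma}\label{lem-sandwich}
Let $K$ be a Hermitian matrix with spectrum in $(0,1)$ and let $D$ be an orthogonal projection. Then $K-D$ is invertible and
\begin{equation}\label{eq-sandwich}
-(I-K)^{-1}\le(K-D)^{-1}\le K^{-1}.
\end{equation}
In particular, with $W:=K^{-1}+(I-K)^{-1}$, we have $(K-D)^{-1}=W^{1/2}UW^{1/2}$ for some $U$ with $\|U\|\le1$. If $\tau I\le K\le(1-\tau)I$, then $\|(K-D)^{-1}\|\le1/\tau$.
\end{lemma}

\begin{proof}
Put $J=K-D$. Expanding the product gives
\begin{equation}\label{eq-J}
JK^{-1}J-J=D(K^{-1}-I)D\ge0 .
\end{equation}
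Suppose $Jx=0$. Since $K^{-1}-I$ is positive definite, \eqref{eq-J} gives $Dx=0$. Then $Kx=0$, so $x=0$. Hence $J$ is invertible. Multiplying \eqref{eq-J} on both sides by $J^{-1}$, we get $J^{-1}\le K^{-1}$. The pair $(I-K,I-D)$ satisfies the same hypotheses and has difference $-J$, so $-J^{-1}\le(I-K)^{-1}$. This proves \eqref{eq-sandwich}. It follows that $-W\le J^{-1}\le W$, and the remaining assertions are immediate.
\end{proof}

\subsection{Hardy spaces and Hankel operators}

The symbols $H^1$ and $H^2$ denote Hardy spaces on $\T$. We use three classical facts \cite{Garnett,GS}.
\begin{itemize}
\item (Beurling) If $h\in H^2$ is outer, then the products of $h$ with polynomials are dense in $H^2$.
\item (Smirnov) If $g\in H^2$, $h\in H^2$ is outer and $g/h\in L^2$, then $g/h\in H^2$.
\item (Szeg\H o) If $\log f\notin L^1$, then each of the families $\{z^n:n\le0\}$ and $\{z^n:n\ge\ell\}$ has dense span in $L^2(f\,dm)$, and $\frac1N\log\det[\widehat f(i-j)]_{i,j=1}^N\to-\infty$.
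\end{itemize}

For $\phi\in L^\infty$, let $\cT_\phi$ be the Toeplitz operator on $H^2$, that is, the compression of multiplication by $\phi$. Let $\Pi$ be the orthogonal projection of $L^2$ onto $\overline{H^2}$, the closed span of $\{z^n:n\le0\}$. For $\ell\ge1$, define the Hankel operator
\[
\Gamma^\ell_\phi:H^2\to\overline{H^2},\qquad \Gamma_\phi^\ell g:=\Pi(\bar\phi z^\ell g).
\]
Its entry $\langle\Gamma^\ell_\phi z^j,z^{-i}\rangle$, $i,j\ge0$, is the complex conjugate of $\widehat\phi(\ell+i+j)$. Therefore
\begin{equation}\label{eq-HS}
\|\Gamma_\phi^\ell\|_{HS}^2=s_\ell(\phi).
\end{equation}
If $s_\ell(\phi)$ is finite for one $\ell$, then it is finite for all $\ell$ and decreases to $0$.

We also need the following properties of $H^{1/2}$; see \cite{BN,BM}.
\begin{itemize}
\item[(S1)] For $\phi\in L^2$, we have Douglas' formula
\[
\sum_n|n||\widehat\phi(n)|^2=\iint\frac{|\phi(z)-\phi(\zeta)|^2}{|z-\zeta|^2}\,dm(z)\,dm(\zeta).
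\]
So $H^{1/2}$ is stable under composition with Lipschitz functions.
\item[(S2)] If $u\in H^{1/2}$, then $e^{|u|}\in L^p$ for all $p<\infty$.
\item[(S3)] If $\phi\in H^{1/2}$ and $|\phi|=1$ a.e., then $\phi=z^de^{i\theta}$ with $d\in\Z$ and a real $\theta\in H^{1/2}$.
\end{itemize}
The harmonic conjugate of $u$ is denoted by $\tilde u$. Conjugation preserves $H^{1/2}$.

The next lemma is the analytic form of the Ibragimov--Solev theorem. We recall a proof along the lines of Peller and Khrushchev \cite{PK}.

\begin{lemma}\label{lem-IS}
Let $h\in H^2$ be outer. Then $s_1(h/\bar h)<\infty$ if and only if $|h|^2=|P|^2e^u$ for a non-zero polynomial $P$ and a real $u\in H^{1/2}$.
\end{lemma}

\begin{proof}
Suppose $|h|^2=|P|^2e^u$. Zeros of $P$ off $\T$ can be absorbed into $u$, so assume that all of them lie on $\T$. Then $h$ is a constant multiple of $Pe^{(u+i\tilde u)/2}$, and
\begin{equation}\label{eq-phase}
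h/\bar h=c\,z^{\deg P}e^{i\tilde u},\qquad |c|=1 .
\end{equation}
This function lies in $H^{1/2}$ by (S1).

Conversely, put $\phi=h/\bar h$ and suppose $s_1(\phi)<\infty$. If $\cT_\phi g=0$, then $\phi g=\overline{zk}$ with $k\in H^2$. Hence $hg=\overline{zkh}\in H^1\cap\overline{zH^1}=\{0\}$. So $\cT_\phi$ is injective, and the factor $V$ in the polar decomposition $\cT_\phi=V|\cT_\phi|$ is an isometry. Since $|\phi|=1$ and $I-\cT_\phi^*\cT_\phi=V^*(I-\cT_\phi\cT_\phi^*)V$, we get
\[
\sum_{n<0}|n||\widehat\phi(n)|^2=\tr(I-\cT_\phi^*\cT_\phi)\le\tr(I-\cT_\phi\cT_\phi^*)=s_1(\phi).
\]
Thus $\phi\in H^{1/2}$, and $\phi=z^de^{i\theta}$ as in (S3). Choose a real $u\in H^{1/2}$ with $\tilde u=\theta-\widehat\theta(0)$. By (S2), the outer function $e^{-(u+i\theta)/2}$ belongs to $H^2$. Hence $P:=he^{-(u+i\theta)/2}$ belongs to $H^1$. It satisfies $P=z^d\bar P$, so its spectrum lies in $[0,d]$. Therefore $P$ is a polynomial, and $|h|^2=|P|^2e^u$.
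\end{proof}

\section{The $\psi$-mixing property}

We first reduce $\psi_f$ to four Hilbert--Schmidt norms, one for each pair of constant words. Two of them are governed by Lemma \ref{lem-IS}. We then bound the other two by means of the relation $|a|^2+|b|^2=1$.

\subsection{Notation}

Let $A\subset\Z$ be finite.
\begin{itemize}
\item We write $T_A(f):=[\widehat f(i-j)]_{i,j\in A}$. Its quadratic form is $\int f|p|^2dm$, where $p$ runs over the span $\mathcal P_A$ of $\{z^n:n\in A\}$. A non-zero $p$ has finitely many zeros, so the spectrum of $T_A(f)$ lies in $(0,1)$.
\item For $\epsilon\in\{0,1\}^A$, let $[\epsilon]$ be the corresponding cylinder and let $D_\epsilon$ be the diagonal projection with entries $1-\epsilon_i$. By \cite[formula (2.1)]{ST} and Lemma \ref{lem-sandwich},
\begin{equation}\label{eq-cyl}
\mu_f([\epsilon])=\big|\det\big(T_A(f)-D_\epsilon\big)\big|>0 .
\end{equation}
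\item We put $f_1:=f$ and $f_0:=1-f$.
\end{itemize}

Given $N,\ell\ge1$, take $A=\{-N+1,\dots,0\}$, $B=\{\ell,\dots,\ell+N-1\}$ and $\Lambda=[\widehat f(i-j)]_{i\in A,j\in B}$. For $\alpha,\beta\in\{0,1\}$, define
\[
\Delta_{\alpha\beta}(N,\ell):=\big\|T_A(f_\alpha)^{-1/2}\,\Lambda\,T_B(f_\beta)^{-1/2}\big\|_{HS}^2 .
\]
Apply the Gram--Schmidt process to $1,z^{-1},z^{-2},\dots$ in $L^2(f_\alpha\,dm)$ to get $p_0,p_1,\dots$, and to $1,z,z^2,\dots$ in $L^2(f_\beta\,dm)$ to get $r_0,r_1,\dots$. The matrix inside the norm represents the form $\int fg\bar p\,dm$ on $\mathcal P_B\times\mathcal P_A$ in bases that are orthonormal for the weights $f_\beta$ and $f_\alpha$. Its Hilbert--Schmidt norm does not depend on the choice of such bases, so we may use $(z^\ell r_j)_{j<N}$ and $(p_i)_{i<N}$. Hence, as $N\to\infty$, the quantity $\Delta_{\alpha\beta}(N,\ell)$ increases to
\begin{equation}\label{eq-Delta}
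\Delta_{\alpha\beta}(\ell):=\sum_{i,j\ge0}\Big|\int f\,z^\ell r_j\,\bar p_i\,dm\Big|^2 .
\end{equation}
Replacing $f$ by $1-f$ changes the sign of $\Lambda$, and so exchanges $\Delta_{\alpha\beta}$ with $\Delta_{1-\alpha,1-\beta}$.

\subsection{Reduction to constant words}

\begin{proposition}\label{prop-four}
For every symbol $f$ and every $\ell\ge1$,
\[
1-\exp\big(-\max\{\Delta_{11}(\ell),\Delta_{00}(\ell)\}\big)\le\psi_f(\ell)\le\exp\Big(\sum_{\alpha,\beta}\Delta_{\alpha\beta}(\ell)\Big)-1 .
\]
\end{proposition}

\begin{proof}
We start as in \cite[Section 3]{FLQ}. For $\epsilon\in\{0,1\}^A$ and $\epsilon'\in\{0,1\}^B$, put
\[
R(\epsilon,\epsilon'):=\frac{\mu_f([\epsilon]\cap[\epsilon'])}{\mu_f([\epsilon])\mu_f([\epsilon'])}.
\]
A bound $|\mu_f(E\cap F)-\mu_f(E)\mu_f(F)|\le c\,\mu_f(E)\mu_f(F)$ for cylinders extends to all events, by additivity and approximation. So $\psi_f(\ell)$ is the supremum of $|R(\epsilon,\epsilon')-1|$ over $N,\epsilon,\epsilon'$. By \eqref{eq-cyl} and the Schur complement formula,
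\[
R(\epsilon,\epsilon')=|\det(I-G'\Lambda^*G\Lambda)|,
\]
where $G=(T_A(f)-D_\epsilon)^{-1}$ and $G'=(T_B(f)-D_{\epsilon'})^{-1}$.

By Lemma \ref{lem-sandwich}, we can write $G=W_A^{1/2}UW_A^{1/2}$ and $G'=W_B^{1/2}U'W_B^{1/2}$, where $U,U'$ are contractions and
\[
W_A=T_A(f_1)^{-1}+T_A(f_0)^{-1},\qquad W_B=T_B(f_1)^{-1}+T_B(f_0)^{-1}.
\]
The matrix $M:=W_A^{1/2}\Lambda W_B^{1/2}$ does not depend on the words, and
\[
R(\epsilon,\epsilon')=|\det(I-U'M^*UM)|,\qquad
\|M\|_{HS}^2=\tr(W_A\Lambda W_B\Lambda^*)=\sum_{\alpha,\beta}\Delta_{\alpha\beta}(N,\ell).
\]
The upper bound now follows from \eqref{eq-det-up}.

For the lower bound, let both words consist of ones. Then $R=|\det(I-C^*C)|$ with $C=T_A(f)^{-1/2}\Lambda T_B(f)^{-1/2}$. The matrix $I-C^*C$ is non-negative, being congruent to a Schur complement in $T_{A\cup B}(f)$. So \eqref{eq-det-low} gives $R\le e^{-\Delta_{11}(N,\ell)}$. In the same way, the words consisting of zeros give $R\le e^{-\Delta_{00}(N,\ell)}$. Let $N\to\infty$.
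\end{proof}

\begin{lemma}\label{lem-diag}
If $\log f\notin L^1$, then $\Delta_{11}(\ell)=\infty$ for all $\ell$. If $\log f\in L^1$ and $a$ is outer with $|a|^2=f$, then $\Delta_{11}(\ell)=s_\ell(a/\bar a)$. The same holds for $\Delta_{00}$, with $1-f$ and $b$ in place of $f$ and $a$.
\end{lemma}

\begin{proof}
Use \eqref{eq-Delta} with $\alpha=\beta=1$. If $\log f\notin L^1$, then $(p_i)$ is an orthonormal basis of $L^2(f\,dm)$ by Szeg\H o's theorem. By Parseval's identity, each $j$ contributes $1$ to the sum, which is therefore infinite.

If $\log f\in L^1$, then by Beurling's theorem $(\bar ap_i)$ and $(ar_j)$ are orthonormal bases of $\overline{H^2}$ and $H^2$. Moreover,
\[
\int f\,z^\ell r_j\bar p_i\,dm=\langle\bar az^\ell r_j,\bar ap_i\rangle=\big\langle\Gamma^\ell_{a/\bar a}(ar_j),\bar ap_i\big\rangle .
\]
The result follows from \eqref{eq-HS}.
\end{proof}

\subsection{The mixed terms}

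In this subsection we assume that $\log f,\log(1-f)\in L^1$ and that $\Sigma(1)<\infty$. Since $\Gamma_a^\ell=\Gamma^\ell_{a/\bar a}\cT_a$ and $\|a\|_\infty\le1$, and likewise for $b$, we have
\begin{equation}\label{eq-ab}
s_\ell(a)+s_\ell(b)\le\Sigma(\ell)<\infty .
\end{equation}
We shall solve the equation $ax+by=g$ in $H^2$ by means of the operator
\[
S:=\cT_a\cT_a^*+\cT_b\cT_b^*,
\]
which is familiar from the Toeplitz corona theorem \cite{Arveson}.

\begin{lemma}\label{lem-S}
The operator $S$ is invertible on $H^2$.
\end{lemma}

\begin{proof}
For $g\in H^2$, splitting $\bar ag$ into non-negative and negative frequencies gives $\|\bar ag\|^2=\|\cT_a^*g\|^2+\|\Gamma^1_ag\|^2$. The same is true for $b$. Since $|a|^2+|b|^2=1$, we obtain
\[
S=I-(\Gamma_a^1)^*\Gamma_a^1-(\Gamma_b^1)^*\Gamma_b^1 .
\]
By \eqref{eq-HS} and \eqref{eq-ab}, $I-S$ is compact. By Beurling's theorem, $\cT_a$ has dense range, so $\cT_a^*$ is injective. Hence $S$ is injective, and the Fredholm alternative applies.
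\end{proof}

\begin{proposition}\label{prop-mixed}
For every $\ell\ge1$, both $\Delta_{10}(\ell)$ and $\Delta_{01}(\ell)$ are at most $\|S^{-1}\|\,\Sigma(\ell)$.
\end{proposition}

\begin{proof}
By symmetry, it is enough to treat $\Delta_{10}$. Put $X=\cT_a^*S^{-1}$ and $Y=\cT_b^*S^{-1}$. Then
\begin{equation}\label{eq-XY}
\cT_aX+\cT_bY=I,\qquad X^*X+Y^*Y=S^{-1}.
\end{equation}
Define $Z:=\Gamma_a^\ell Y-\Gamma_b^\ell X$. This is the product of the row $(\Gamma^\ell_a,-\Gamma^\ell_b)$ and the column with entries $Y,X$. By \eqref{eq-HS}, \eqref{eq-ab} and \eqref{eq-XY},
\[
\|Z\|_{HS}^2\le\|S^{-1}\|\big(s_\ell(a)+s_\ell(b)\big)\le\|S^{-1}\|\,\Sigma(\ell).
\]

We claim that
\begin{equation}\label{eq-factor}
\Gamma_a^\ell r=Z(br)\qquad\text{for all }r\in H^2 .
\end{equation}
Let $x=X(br)$ and $y=Y(br)$. By \eqref{eq-XY}, $ax+by=br$. So we may define
\[
g:=\frac xb=\frac{r-y}a .
\]
Then
\[
g=(|a|^2+|b|^2)g=\bar a(r-y)+\bar bx\in L^2 .
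\]
As $b$ is outer, Smirnov's theorem gives $g\in H^2$. Since $\ell\ge1$, it follows that
\[
0=\Pi(z^\ell g)=\Gamma_a^\ell(r-y)+\Gamma_b^\ell x,
\]
which is \eqref{eq-factor}.

Now use \eqref{eq-Delta} with $\alpha=1$ and $\beta=0$. The systems $(\bar ap_i)$ and $(br_j)$ are orthonormal in $\overline{H^2}$ and $H^2$, and \eqref{eq-factor} gives
\[
\int f\,z^\ell r_j\bar p_i\,dm=\langle\Gamma_a^\ell r_j,\bar ap_i\rangle=\langle Z(br_j),\bar ap_i\rangle .
\]
Hence $\Delta_{10}(\ell)\le\|Z\|_{HS}^2$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-rate}]
The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). By Proposition \ref{prop-four}, $\Delta_{11}(\ell)$ and $\Delta_{00}(\ell)$ are finite. By Lemma \ref{lem-diag}, $\log f$ and $\log(1-f)$ are integrable and $\Sigma(\ell)<\infty$. Thus $\Sigma(1)<\infty$, and we apply Lemma \ref{lem-IS} to $a$ and to $b$.

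(iii)$\Rightarrow$(i). The functions $\log f$ and $\log(1-f)$ are integrable, and $\Sigma(1)<\infty$ by Lemma \ref{lem-IS}. Lemma \ref{lem-diag} gives $\Delta_{11}(\ell)+\Delta_{00}(\ell)=\Sigma(\ell)$. So Propositions \ref{prop-four} and \ref{prop-mixed} yield \eqref{eq-rate} with $C_f=1+2\|S^{-1}\|$. Since $\Sigma(\ell)$ decreases to $0$, this proves (i), and also Theorem \ref{thm-rate}.

(iii)$\Rightarrow$(iv). Take $w=u-v$.

(iv)$\Rightarrow$(iii). After cancelling common factors, we may assume that $|P|^2+|Q|^2\ge c>0$ on $\T$. Put
\[
F(z,t):=\log\big(|P(z)|^2e^t+|Q(z)|^2\big),\qquad z\in\T,\ t\in\R .
\]
We have $|\partial_tF|\le1$. The argument of the logarithm is at least $c\min\{1,e^t\}$, so the derivative of $F$ along the circle is $O(e^{|t|})$. Hence $\rho(z):=F(z,w(z))$ belongs to $L^2$ and satisfies
\[
|\rho(z)-\rho(\zeta)|\le|w(z)-w(\zeta)|+C|z-\zeta|\,e^{|w(z)|}.
\]
By (S1) and (S2), $\rho\in H^{1/2}$. Then (iii) holds with $u=w-\rho$ and $v=-\rho$.
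\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ex}]
(a) If all zeros of $f$ have finite order, then they are finite in number and their orders are even. So $f=|P|^2e^u$ with $u$ smooth and all zeros of $P$ on $\T$. The same applies to $1-f$. Conversely, (iii) and (S2) give $|P|^2/f\in L^1$ and $|Q|^2/(1-f)\in L^1$, which excludes zeros of infinite order.

(b) If $f$ is real analytic, then so are the functions $u,v$ obtained in (a). By \eqref{eq-phase}, $a/\bar a$ and $b/\bar b$ are real analytic. Hence $\Sigma(\ell)$, and with it $\psi_f(\ell)$, decays exponentially. Conversely, the events $\{x_0=1\}$ and $\{x_\ell=1\}$ show that $\psi_f(\ell)\ge|\widehat f(\ell)|^2/\widehat f(0)^2$.

(c) If $\alpha$ is an even integer, apply (b). Conversely, suppose that (iii) holds and that $P$ vanishes to order $k\ge0$ at $1$. Then $e^u$ is comparable to $|1-z|^{\alpha-2k}$ near $1$, and (S2) forces $\alpha=2k$.
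\end{proof}

\section{$L^q$-dimensions of stationary determinantal measures}

We first treat symbols bounded away from $0$ and $1$. A general symbol is then reduced to this case by flipping each coordinate with a small probability.

\subsection{Symbols bounded away from $0$ and $1$}

\begin{lemma}\label{lem-block}
Assume that $\tau\le f\le1-\tau$ with $\tau>0$. Let a finite set $A\subset\Z$ be partitioned into $A_1,\dots,A_n$, and let $E$ be the matrix obtained from $T_A(f)$ by replacing the diagonal blocks $T_{A_i}(f)$ with zeros. Then, for every $\epsilon\in\{0,1\}^A$,
\[
\Big|\log\mu_f([\epsilon])-\sum_{i=1}^n\log\mu_f([\epsilon|_{A_i}])\Big|\le\frac{\|E\|_{HS}^2}{2\tau^2}.
\]
\end{lemma}

\begin{proof}
For $0\le t\le1$, put $K_t=T_A(f)-(1-t)E$. The matrices $K_0$ and $K_1$ lie between $\tau I$ and $(1-\tau)I$, hence so does $K_t$. By Lemma \ref{lem-sandwich}, $G_t=(K_t-D_\epsilon)^{-1}$ has norm at most $1/\tau$. Let $\varphi(t)=\log|\det(K_t-D_\epsilon)|$. By \eqref{eq-cyl}, the quantity to be bounded is $|\varphi(1)-\varphi(0)|$. We have $\varphi'(0)=\tr(G_0E)=0$, because $G_0$ is block diagonal. Also,
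\[
|\varphi''(t)|=|\tr(G_tEG_tE)|\le\tau^{-2}\|E\|_{HS}^2 .
\]
Taylor's formula completes the proof.
\end{proof}

\begin{proposition}\label{prop-regular}
If $\tau\le f\le1-\tau$ with $\tau>0$, then for every $q\in\R$ the limit $\Phi(q,f)$ exists and is finite, and
\[
|\Phi_k(q,f)-\Phi(q,f)|\le\frac{|q|\,\eta_k(f)}{2\tau^2}\qquad\text{for all }k\ge1 .
\]
\end{proposition}

\begin{proof}
Write $N=nk+r$ with $1\le r\le k$. Cut an interval of length $N$ into $n$ intervals of length $k$ and one of length $r$. Each piece $J$ satisfies
\[
\sum_{i\in J,\ j\in\Z\setminus J}|\widehat f(i-j)|^2=\sum_{d\in\Z}\min\{|d|,|J|\}\,|\widehat f(d)|^2\le k\,\eta_k(f).
\]
So $\|E\|_{HS}^2\le(n+1)k\,\eta_k(f)$ in Lemma \ref{lem-block}. Taking $q$-th powers and summing over words, we get
\[
\big|N\Phi_N(q,f)-nk\,\Phi_k(q,f)-r\,\Phi_r(q,f)\big|\le\frac{|q|(n+1)k\,\eta_k(f)}{2\tau^2}.
\]
Divide by $N$ and let $N\to\infty$. The upper and lower limits of $\Phi_N(q,f)$ are both within $|q|\eta_k(f)/(2\tau^2)$ of $\Phi_k(q,f)$. Since $\eta_k(f)\to0$, they coincide.
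\end{proof}

\subsection{Adding noise}

For $0\le\tau\le1/2$, set
\[
f^{(\tau)}:=\tau+(1-2\tau)f .
\]
Then $\tau\le f^{(\tau)}\le1-\tau$ and $\eta_k(f^{(\tau)})\le\eta_k(f)$.

\begin{lemma}\label{lem-noise}
Let $0<\tau\le1/2$. For every finite $A\subset\Z$ and every $\epsilon\in\{0,1\}^A$,
\begin{equation}\label{eq-dom}
\mu_f([\epsilon])\le(1-\tau)^{-|A|}\mu_{f^{(\tau)}}([\epsilon]).
\end{equation}
For every $N\ge1$ and $q>0$,
\begin{equation}\label{eq-noise}
q\log(1-\tau)\le\Phi_N(q,f^{(\tau)})-\Phi_N(q,f)\le
\begin{cases}0,&q\ge1,\\ \log\big(\tau^q+(1-\tau)^q\big),&q<1.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Take $x$ with law $\mu_f$ and flip its coordinates independently, each with probability $\tau$. The new configuration equals $1$ on $A$ with probability
\[
\E\prod_{i\in A}\big(\tau+(1-2\tau)x_i\big)=\sum_{J\subset A}\tau^{|A|-|J|}(1-2\tau)^{|J|}\det T_J(f)=\det T_A(f^{(\tau)}).
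\]
So its law is $\mu_{f^{(\tau)}}$. In other words, with $d$ the Hamming distance,
\[
\mu_{f^{(\tau)}}([\epsilon])=\sum_{\epsilon'\in\{0,1\}^A}\tau^{d(\epsilon,\epsilon')}(1-\tau)^{|A|-d(\epsilon,\epsilon')}\mu_f([\epsilon']).
\]
Keeping only the term $\epsilon'=\epsilon$ gives \eqref{eq-dom} and the first inequality in \eqref{eq-noise}. For $q\ge1$, the second one follows from Jensen's inequality, because the coefficients form a doubly stochastic matrix. For $q<1$, it follows from $(\sum t_i)^q\le\sum t_i^q$.
\end{proof}

Negative exponents require a bound in the direction opposite to \eqref{eq-dom}.

\begin{lemma}\label{lem-neg}
Assume that $\log(f(1-f))\in L^1$, and let $0<\tau\le1/4$. For every $\epsilon\in\{0,1\}^A$,
\[
\big|\log\mu_{f^{(\tau)}}([\epsilon])-\log\mu_f([\epsilon])\big|\le|A|\,\omega(\tau),
\]
where
\[
\omega(\tau):=2\int\Big[\log\Big(1+\frac\tau f\Big)+\log\Big(1+\frac\tau{1-f}\Big)\Big]dm .
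\]
Moreover, $\omega(\tau)\to0$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Let $g$ be a bounded function with $\inf g>0$. The eigenvectors of $T_A(g)$ give a basis $(e_j)$ of $\mathcal P_A$ which is orthonormal in $L^2(m)$, and $\sum_j|e_j|^2=|A|$ on $\T$. By Jensen's inequality,
\[
\tr\,T_A(g)^{-1}=\sum_j\Big(\int g|e_j|^2dm\Big)^{-1}\le\sum_j\int\frac{|e_j|^2}g\,dm=|A|\int\frac{dm}g .
\]
For $0<s\le\tau$, put $G_s=(T_A(f^{(s)})-D_\epsilon)^{-1}$. By \eqref{eq-cyl}, Lemma \ref{lem-sandwich} and \eqref{eq-det-up},
\begin{align*}
\Big|\frac d{ds}\log\mu_{f^{(s)}}([\epsilon])\Big|&=\big|\tr\big(G_s(I-2T_A(f))\big)\big|\le\|G_s\|_1\\
&\le\tr\,T_A(f^{(s)})^{-1}+\tr\,T_A(1-f^{(s)})^{-1}\\
&\le2|A|\int\Big(\frac1{s+f}+\frac1{s+1-f}\Big)dm .
\end{align*}
In the last step we used $f^{(s)}\ge(s+f)/2$ and $1-f^{(s)}\ge(s+1-f)/2$. Integrating over $0<s<\tau$ gives the inequality. The last assertion follows by dominated convergence.
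\end{proof}

\subsection{Existence of $L^q$-dimensions}

\begin{proof}[Proof of Theorem \ref{thm-dim}]
For $q=0$, we have $\Phi_N=\log2$. Suppose that $q>0$, or that $q<0$ and $\log(f(1-f))\in L^1$. By Lemma \ref{lem-noise} in the first case and Lemma \ref{lem-neg} in the second,
\[
\lim_{\tau\to0}\ \sup_{N\ge1}\big|\Phi_N(q,f^{(\tau)})-\Phi_N(q,f)\big|=0 .
\]
For each $\tau>0$, the sequence $\Phi_N(q,f^{(\tau)})$ has a finite limit by Proposition \ref{prop-regular}. Hence so does $\Phi_N(q,f)$.

Suppose now that $q<0$ and $\log f\notin L^1$. Keeping only the word consisting of ones and using Szeg\H o's theorem, we get
\[
\Phi_N(q,f)\ge\frac qN\log\det T_{\{1,\dots,N\}}(f)\to+\infty .
\]
If $\log(1-f)\notin L^1$, use the word consisting of zeros.

For $2^{-N}\le r<2^{-N+1}$, the closed balls of radius $r$ are the cylinders of length $N$. This gives the formula for $\dim_q\mu_f^+$.

Finally, let $q>1$. For $0<\tau\le1/2$, we have $|\log(1-\tau)|\le2\tau$. So \eqref{eq-noise} and Proposition \ref{prop-regular} give
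\[
|\Phi_N(q,f)-\Phi(q,f)|\le4q\tau+\frac{q\,\eta_N(f)}{2\tau^2}.
\]
The choice $\tau=\eta_N(f)^{1/3}/2$ proves \eqref{eq-error}; if $\eta_N(f)=0$, let $\tau\to0$. For the positivity, put $\delta=\max\{\widehat f(0),1-\widehat f(0)\}<1$. A word $\epsilon$ of length $N$ takes one value $\alpha$ on a set $J$ with $|J|\ge N/2$. By Hadamard's inequality, $\mu_f([\epsilon])\le\det T_J(f_\alpha)\le\delta^{N/2}$. Therefore $\Phi(q,f)\le\frac{q-1}2\log\delta<0$.
\end{proof}

\section{An application: the longest common substring}\label{sec-lcs}

For $x,y\in\{0,1\}^\N$, let $M_n(x,y)$ be the greatest length of a word occurring as a block of consecutive letters both in $x_0\cdots x_{n-1}$ and in $y_0\cdots y_{n-1}$. Arratia and Waterman \cite{AW} found the growth rate of $M_n$ for independent sequences and Markov chains. Barros, Liao and Rousseau \cite{BLR} extended their result to processes that are exponentially $\alpha$-mixing or polynomially $\psi$-mixing; see \cite{Sh} for further almost sure results under these hypotheses. From \cite{BLR}, Fan, Liao and Qiu \cite[Corollary 5.3]{FLQ} deduced the law below for symbols in a Sobolev space of order greater than $1/2$ with $\tau\le f\le1/2$ or $1/2\le f\le1-\tau$. (It is printed there with $\log M_n$ in place of $M_n$.) No such assumption is needed.

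\begin{theorem}\label{thm-lcs}
For every symbol $f$ and for $\mu_f^+\otimes\mu_f^+$-almost every $(x,y)$,
\[
\lim_{n\to\infty}\frac{M_n(x,y)}{\log n}=\frac{2}{(\log2)\dim_2\mu_f^+}.
\]
\end{theorem}

The proof uses first and second moments, as in \cite{AW,BLR}. The following lemma takes the place of mixing. For $k\ge2$ and $\epsilon\in\{0,1\}^k$, write
\[
p(\epsilon)=\mu_f([\epsilon]),\qquad\tilde p(\epsilon)=\mu_{f^{(\tau)}}([\epsilon]),\qquad\text{where }\tau=k^{-3}.
\]
Let $J_i=\{ik,\dots,ik+k-1\}$, and regard $x|_{J_i}$ as a word of length $k$.

\begin{lemma}\label{lem-select}
For $n\ge k\ge2$, there is a set $\mathcal I\subset\{0,\dots,\lfloor n/k\rfloor-1\}$ with $|\mathcal I|\ge\lfloor n/k\rfloor/(k^9+1)$ such that, for all distinct $i,i'\in\mathcal I$ and all words $\epsilon,\epsilon'\in\{0,1\}^k$,
\[
\mu_f\big(x|_{J_i}=\epsilon,\ x|_{J_{i'}}=\epsilon'\big)\le\kappa\,\tilde p(\epsilon)\tilde p(\epsilon'),
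\]
where $\kappa:=(1-k^{-3})^{-2k}\exp(k^{-2})=1+O(k^{-2})$.
\end{lemma}

\begin{proof}
Put $c_{ii'}=\sum_{s\in J_i,\,t\in J_{i'}}|\widehat f(s-t)|^2$. This is symmetric in $i,i'$, and $\sum_{i'}c_{ii'}\le k$ by Parseval's identity. So for each $i$ there are at most $k^9$ indices $i'$ with $c_{ii'}>k^{-8}$. A greedy selection gives a set $\mathcal I$ of the stated size with $c_{ii'}\le k^{-8}$ for all distinct $i,i'\in\mathcal I$. For such a pair, apply \eqref{eq-dom} on $J_i\cup J_{i'}$, and then Lemma \ref{lem-block} to $f^{(\tau)}$. In that lemma $\|E\|_{HS}^2\le2k^{-8}$, so $\|E\|_{HS}^2/(2\tau^2)\le k^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lcs}]
Write $\PP=\mu_f^+\otimes\mu_f^+$ and $\lambda=(\log2)\dim_2\mu_f^+$. By Theorem \ref{thm-dim}, $\lambda>0$ and
\[
Z_k:=\sum_{\epsilon\in\{0,1\}^k}p(\epsilon)^2=e^{-k\lambda+o(k)}.
\]
Fix $0<\gamma<\lambda/2$.

Take first $n=\lfloor e^{k(\lambda/2-\gamma)}\rfloor$. The union bound gives $\PP(M_n\ge k)\le n^2Z_k\le e^{-2\gamma k+o(k)}$, which is summable in $k$.

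Next take $n=\lceil e^{k(\lambda/2+\gamma)}\rceil$ with $k$ large. Let $\mathcal I$ be given by Lemma \ref{lem-select}, put $L=|\mathcal I|$, and let $V$ be the number of pairs $(i,j)\in\mathcal I^2$ with $x|_{J_i}=y|_{J_j}$. Then $\E V=L^2Z_k\ge e^{\gamma k}$ for large $k$. By \eqref{eq-noise} with $q=2$, we have $\sum_\epsilon\tilde p(\epsilon)^2\le Z_k$. Also, $\max_\epsilon p(\epsilon)\le Z_k^{1/2}$. The probability that both $(i,j)$ and $(i',j')$ are counted by $V$ is therefore
\begin{itemize}
\item equal to $Z_k$, if $i=i'$ and $j=j'$;
\item at most $\kappa\sum_\epsilon p(\epsilon)\tilde p(\epsilon)^2\le\kappa Z_k^{3/2}$, if exactly one of these equalities holds;
\item at most $\kappa^2\sum_{\epsilon,\epsilon'}\tilde p(\epsilon)^2\tilde p(\epsilon')^2\le\kappa^2Z_k^2$, if neither holds.
\end{itemize}
Thus $\E V^2\le L^2Z_k+2\kappa L^3Z_k^{3/2}+\kappa^2L^4Z_k^2$. By Chebyshev's inequality,
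\[
\PP(M_n<k)\le\PP(V=0)\le\frac1{L^2Z_k}+\frac{2\kappa}{(L^2Z_k)^{1/2}}+\kappa^2-1=O(k^{-2}),
\]
which is again summable in $k$.

Since $M_n$ is non-decreasing in $n$, the Borel--Cantelli lemma gives, almost surely,
\[
\frac1{\lambda/2+\gamma}\le\liminf_{n\to\infty}\frac{M_n}{\log n}\le\limsup_{n\to\infty}\frac{M_n}{\log n}\le\frac1{\lambda/2-\gamma}.
\]
Letting $\gamma\to0$ along a sequence finishes the proof.
\end{proof}

\end{document}
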